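\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mH}{\mathcal H}
\newcommand{\mU}{\mathcal U}
\newcommand{\mM}{\mathcal M}
\newcommand{\Hi}{H^{\infty}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Traces of Hardy-Orlicz spaces, and Pick matrices]
{Traces of Hardy-Orlicz spaces on arbitrary sets, and Pick matrices}
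\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the restrictions of Hardy-Orlicz spaces to an arbitrary subset
of the unit disk. Given data extend to a function of the space if and only if
an explicit function, computed from quotients of Pick determinants, has a
harmonic majorant in the corresponding Orlicz class. This holds under a
regularity condition on the defining function which is met by $H^p$, $p>0$,
by the big Hardy-Orlicz spaces, by the Smirnov class and by the standard
scales in between. There is a similar criterion for the Nevanlinna class.
For $H^p$, $0<p<\infty$, we also give a closed formula, up to constants
depending only on $p$, for the least norm of an interpolating function. It
comes from an $L^p$ version of Nehari's theorem: the $p$-th power of the
distance from $\psi$ to $H^p$ is comparable to
$\langle |H_\psi|^p1,1\rangle$, where $H_\psi$ is the Hankel operator.
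As applications we characterize Cauchy transforms of measures, we bound the
$L^p$ norms of solutions of the cubic Szeg\H{o} equation, and we determine
geometrically the sequences on which all bounded data can be interpolated in
$H^p$, $p<1$, or in a larger Hardy-Orlicz space.
\end{abstract}

\maketitle

\section{Introduction}

If $X$ is a space of holomorphic functions on the unit disk $\DD$ and
$\Lambda\subset\DD$, the trace of $X$ on $\Lambda$ is
\[
 X|\Lambda:=\{f|\Lambda: f\in X\}.
\]
For the algebra $\Hi$ of bounded holomorphic functions it is described, for
every $\Lambda$, by Pick's theorem \cite{Pi}. With a finite set $\Lambda$ and
data $a:\Lambda\to\C$ one associates the polynomial
\begin{equation}\label{pickdet}
 D_a(x):=\det\left(\frac{x-a(\lambda)\overline{a(\mu)}}
 {1-\lambda\overline{\mu}}\right)_{\lambda,\mu\in\Lambda}.
\end{equation}
Its zeros are the squares of numbers $s_1(a)\ge s_2(a)\ge\dots\ge0$, and
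$s_1(a)$ is the least norm of a bounded function interpolating $a$. Infinite
sets are reached by normal families.

We look for a counterpart of this theorem in the spaces lying between $\Hi$
and the Nevanlinna class $N$. The latter consists of the quotients $v/u$ with
$u,v\in\Hi$ and $u$ zero free, and the Smirnov class $N^+$ is obtained by
requiring $u$ to be outer. For $\Phi=\vp\circ\log$, with $\vp$ convex and
nondecreasing, the Hardy-Orlicz class is
\[
 \mH_\Phi=\Big\{f\in N^+:\int_\T\Phi(|f|)\,dm<\infty\Big\},
\]
where $m$ is normalized Lebesgue measure on $\T=\partial\DD$. The choice
$\vp(s)=e^{ps}$ gives $H^p$. The choice $\vp(s)=s_+^p$ gives $N^+$ for $p=1$,
and for $p>1$ it gives examples of the algebras called big Hardy-Orlicz
spaces. The spaces in between, of which $\vp(s)=e^{s^\alpha}$, $0<\alpha<1$,
is the model, were studied by Hartmann \cite{H10}, whose paper is our
starting point.

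For $1\le p<\infty$ the trace of $H^p$ can be approached by duality. Below
$p=1$ local convexity is lost, and the descriptions known to us assume that
$\Lambda$ has a special geometry. The case of an interpolating sequence is
treated in \cite{Ca,ShSh,Kab} for Hardy spaces, in \cite{H99,H07} for certain
Hardy-Orlicz spaces, and in \cite{HMNT} for $N$ and $N^+$. On finite unions
of interpolating sequences the trace is given by divided differences: see
Vasyunin \cite{Va} for $\Hi$, Bruna, Nicolau and {\O}yma \cite{BNO} and
Hartmann \cite{H96} for $H^p$, and Hartmann, Massaneda and Nicolau \cite{HMN}
for $N$. By \cite{HMN}, this last description holds only on such unions.
One is thus left with the following problem.

\begin{question}\label{q1}
Let $\Lambda\subset\DD$ be arbitrary. How can one read from the data $a$
whether they belong to the trace of a given Hardy-Orlicz space?
\end{question}

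Our answer uses Pick's determinant at \emph{negative} values of $x$. Put
$b_z(\lambda)=(\lambda-z)/(1-\overline z\lambda)$ and, for finite $\Lambda$,
\begin{equation}\label{defR}
 R_a(z,t):=\frac{D_{b_za}(-t^2)}{D_a(-t^2)},\qquad z\in\DD,\ t>0.
\end{equation}
For infinite $\Lambda$, let $R_a$ be the infimum of these quotients over all
finite subsets. {\bf Theorem \ref{thmtrace}} states that $a$ is in the trace
exactly when the function
\begin{equation}\label{defsigma}
 \sigma_a(z):=\inf\{s\ge0: R_a(z,e^s)\ge e^{-\gamma(s)}\}
\end{equation}
has a harmonic majorant in the Orlicz class of $\vp$. Here $\gamma(s)$ is,
roughly, the increment of $s$ needed to double $\vp(s)$; functions of this
kind govern the multipliers in \cite{H10}. For algebras the criterion becomes
simpler ({\bf Corollary \ref{coralg}}). For instance, $a\in N|\Lambda$ if and
only if $\log(1/R_a(\cdot,1))$ has a harmonic majorant. For $H^p$ and for the
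model spaces, the majorant can be replaced by a maximal function
({\bf Corollary \ref{cormax}}). The theorem needs a regularity assumption on
$\vp$ (Definition \ref{defreg}). It holds for all the examples named above,
but not for the oscillating functions built in \cite[Section 4]{H10}, for
which we leave Question \ref{q1} open.

In Hardy spaces more can be said. {\bf Theorem \ref{thmpick}} gives, for
$0<p<\infty$ and finite $\Lambda$,
\begin{equation}\label{formula}
 \inf\{\|f\|_p^p: f\in H^p,\ f|\Lambda=a\}\asymp
 \sum_j s_j(a)^p-\sum_j s_j(b_0a)^p,
\end{equation}
with constants depending on $p$ only. This follows from {\bf Theorem
\ref{thmnehari}}, which compares the distribution of a nearly optimal symbol
of a Hankel operator with one of its spectral measures. That theorem also
yields a description of Cauchy transforms ({\bf Corollary \ref{corcauchy}})
and $L^p$ bounds for the cubic Szeg\H{o} flow ({\bf Corollary
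\ref{corszego}}).

Snyder \cite{Sn}, Duren and Shapiro \cite{DSh}, and Taylor and Williams
\cite{TW} found that $H^p|\Lambda$ may contain $l^\infty$ although $\Lambda$
is not a Carleson sequence. The interpolation results of \cite{H10} rest on
examples of the same kind in Hardy-Orlicz spaces. This suggests a second
problem.

\begin{question}\label{q2}
On which sequences can all bounded data be interpolated by functions of a
given Hardy-Orlicz space?
\end{question}

For $H^p$, $p\ge1$, duality gives an answer, see \cite{Mc,Na}.
{\bf Theorem \ref{thmsolid}} settles the question, with arbitrary weights, for
every regular strongly convex $\vp$. In $H^p$, $0<p<\infty$, and in the model
spaces, the condition on the Blaschke sequence $\Lambda$ is
\[
 \int_\T\Phi\Big(\sum_{\lambda\in\Lambda}
 \frac{\chi_{I_\lambda}}{|B_{\Lambda\setminus\{\lambda\}}(\lambda)|}\Big)
 \,dm<\infty,
\]
where $B_E$ is the Blaschke product with zero set $E$, and
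$I_z=\{\zeta\in\T:|\zeta-z|<2(1-|z|)\}$.

Several of our tools have a history. Treating a graph as an invariant
subspace is a device used by Sarason \cite{Sa} and by G\'erard and Pushnitski
\cite{GP}. Wolff's ideal theorem was applied to the Nevanlinna class by
Mortini \cite{Mo}. Analytic truncations, and majorants whose logarithms have
controlled oscillation, come from the interpolation theory of Hardy spaces
(see Kislyakov's survey \cite{Ki}), and the distribution inequality in Lemma
\ref{lemmaj} is in the spirit of \cite{BGS}. Identities like that of Lemma
\ref{lemw} are familiar from \cite{AAK} and from the work of G\'erard and
Grellier \cite{GG,GG2}, where the spectral measure used here plays a central
role.

Here is the plan. Section \ref{S2} contains the definitions and the basic
properties of $R_a$. The trace theorem is proved in Section \ref{S3}. Section
\ref{S4}, which does not depend on it, deals with Hankel operators and
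\eqref{formula}, and Section \ref{S5} draws two consequences. Question
\ref{q2} is answered in Section \ref{S6}.

As for notation, $A\lesssim B$ means $A\le CB$ for a constant $C$, and
$A\asymp B$ means $A\lesssim B\lesssim A$. We write $\omega_z$ for harmonic
measure at $z$, $P[u](z)=\int u\,d\omega_z$ for the Poisson integral, and
$[h]$ for the outer function with modulus $h$ on $\T$ which is positive at
$0$. The nontangential maximal function of a function $g$ on $\DD$ is
$g^*(\zeta)=\sup\{|g(z)|:\zeta\in I_z\}$. Note that $m(I_z)\asymp1-|z|$ and
that $d\omega_z/dm\asymp(1-|z|)^{-1}$ on $I_z$.

\section{Hardy-Orlicz spaces and Pick matrices}\label{S2}

A \emph{defining function} is a convex, nondecreasing, unbounded function
$\vp:\R\to[0,\infty)$. It is \emph{strongly convex} if $\vp(s)/s\to\infty$ as
$s\to\infty$. The class $\mH_\Phi$ need not be a vector space, and the
\emph{Hardy-Orlicz space} is $\mH_\Phi^*=\bigcup_{c>0}c\,\mH_\Phi$. The two
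coincide under the $\Delta_2$-condition, that is, when
$\Phi(2t)\lesssim\Phi(t)$ for large $t$.

It is convenient to work with logarithms of moduli. For $c>0$ set
\[
 \mU(c)=\Big\{u\ge0 \text{ measurable on }\T:\int_\T\vp(u-c)\,dm\le c\Big\},
 \qquad \mU=\bigcup_{c>0}\mU(c).
\]
The sets $\mU(c)$ are convex subsets of $L^1$ which increase with $c$.
A function $f\in N^+$ is in $\mH_\Phi^*$ if and only if $\log_+|f|\in\mU$.

\begin{definition}\label{defreg}
A defining function $\vp$ is \emph{regular} if there are a concave
nondecreasing function $\gamma:[0,\infty)\to[1,\infty)$ and constants
$c_0,s_0>0$ such that
\begin{equation}\label{reg}
 \vp(s+\gamma(s))\ge2\vp(s),\qquad
 \vp(s+\gamma(s)-c_0)\le c_0\vp(s),\qquad s\ge s_0.
\end{equation}
We then call $\gamma$ a \emph{gauge} of $\vp$.
\end{definition}

Apart from the shift by $c_0$, the second inequality is the
$\tilde\Delta$-admissibility condition of \cite{H10}. The first one asks that
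$\gamma$ be not too small. Here are the main examples.
\begin{itemize}
\item If $\Phi(Kt)\ge2\Phi(t)$ for some $K$ and all large $t$, a large
constant is a gauge. This covers $H^p$, $0<p<\infty$, and every convex
$\Phi$, however fast it grows.
\item If $\vp(2s)\lesssim\vp(s)$ for large $s$, then $1+2s$ is a gauge. This
covers $N^+$ and the big Hardy-Orlicz spaces.
\item The functions equal for large $s$ to $e^{s/\log s}$, to $e^{s^\alpha}$
with $0<\alpha<1$, and to $e^{(\log s)^\beta}$ with $\beta>1$, have gauges
equal for large $s$ to $\log(e+s)$, $\alpha^{-1}(1+s)^{1-\alpha}$ and
$s(\log s)^{1-\beta}$, respectively.
\end{itemize}
By concavity, a gauge satisfies
\begin{equation}\label{subadd}
 \gamma(s+x)\le\gamma(s)+\gamma(x)\le\gamma(s)+\gamma(1)(1+x),
 \qquad s,x\ge0.
\end{equation}
To pass to maximal functions we will sometimes assume that
\begin{equation}\label{condM}
 \vp^\vartheta\text{ is convex near }+\infty\text{ for some }
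 \vartheta\in(0,1).
\end{equation}
This is true for $e^{ps}$, for $s^p$ with $p>1$, and for the three
intermediate examples.

\begin{lemma}\label{lemU}
{\rm(a)} If $\gamma$ is a gauge of $\vp$, then for all $c,K>0$ there is $c'$
such that $u+K\gamma(u)\in\mU(c')$ whenever $u\in\mU(c)$.

{\rm(b)} If \eqref{condM} holds and $u\in\mU$, then $P[u]^*\in\mU$.
\end{lemma}

\begin{proof}
Let $u\in\mU(c)$ and $v=\max(u-c,s_0)$, so that
$\int\vp(v)\,dm\le c+\vp(s_0)$. Since
$u+\gamma(u)\le v+\gamma(v)+c+\gamma(c)$, the second inequality in
\eqref{reg} gives (a) for $K=1$. The general case follows by iteration,
because $\gamma$ is nondecreasing. For (b), take $s_0$ so large that
$\vp^\vartheta$ is convex on $[s_0,\infty)$. Then
$\vp^\vartheta(P[v])\le P[\vp^\vartheta(v)]$ by Jensen's inequality, and we
apply the maximal theorem in $L^{1/\vartheta}$.
\end{proof}

\subsection{Denominators}

Let $\Lambda\subset\DD$ be any set, $a:\Lambda\to\C$ and $t>0$. We say that
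$u\in\Hi$ is a \emph{$t$-denominator} of $a$ if there is $v\in\Hi$ such that
\[
 |u|^2+|v|^2\le1\ \text{ on }\DD,\qquad au=tv\ \text{ on }\Lambda.
\]

\begin{lemma}\label{lemR}
The number $R_a(z,t)$ is the maximum of $|u(z)|^2$ over all $t$-denominators
$u$ of $a$. In particular it lies in $[0,1]$ and is nondecreasing in $t$.
Moreover, there are two $t$-denominators $u_1,u_2$ such that
$R_a(\cdot,t)=|u_1|^2+|u_2|^2$ on $\DD$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto the closed shift invariant subspace
\[
 \mM_\Lambda=\{(u,v)\in H^2\oplus H^2: au=tv\text{ on }\Lambda\}.
\]
Write $k_z(\lambda)=(1-\overline z\lambda)^{-1}$, $\kappa_z=k_z/\|k_z\|_2$ and
$e_z=(\kappa_z,0)$. We claim that $R_a(z,t)=\|Qe_z\|^2$. If $\Lambda$ is
finite, the vectors $x_\lambda=(\overline{a(\lambda)}k_\lambda,-tk_\lambda)$
form a basis of $\mM_\Lambda^\perp$, with Gram matrix
\[
 G=(\langle x_\mu,x_\lambda\rangle)_{\lambda,\mu}
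 =\left(\frac{t^2+a(\lambda)\overline{a(\mu)}}{1-\lambda\overline\mu}
 \right)_{\lambda,\mu}.
\]
If $y$ is the column with entries
$\langle e_z,x_\lambda\rangle=a(\lambda)\kappa_z(\lambda)$, then
\[
 \|Qe_z\|^2=1-y^*G^{-1}y=\frac{\det(G-yy^*)}{\det G}.
\]
This is \eqref{defR}, since
$\kappa_z(\lambda)\overline{\kappa_z(\mu)}
=(1-b_z(\lambda)\overline{b_z(\mu)})/(1-\lambda\overline\mu)$. In general,
$\mM_\Lambda$ is the intersection of the decreasing net of spaces $\mM_E$,
$E\subset\Lambda$ finite. The corresponding projections converge strongly to
$Q$, and the claim follows.

By the Beurling-Lax theorem, $\mM_\Lambda$ is the range of the operator
$M_\Theta$ of multiplication by a $2\times2$ matrix $\Theta$ of $\Hi$
functions, with $\|\Theta(z)\|\le1$ and $Q=M_\Theta M_\Theta^*$ (an inner
matrix, completed by zero columns if necessary). Hence
\[
 R_a(z,t)=\|M_\Theta^*e_z\|^2=|\Theta_{11}(z)|^2+|\Theta_{12}(z)|^2.
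\]
For each unit vector $\xi\in\C^2$, the first entry of $\Theta\xi$ is a
$t$-denominator. So we may take $u_j=\Theta_{1j}$, and a suitable $\xi$ gives
a $t$-denominator with $|u(z)|^2=R_a(z,t)$. Conversely, for any
$t$-denominator $u$, the vector $x=(\kappa_zu,\kappa_zv)$ is in the unit ball
of $\mM_\Lambda$, so that $|u(z)|=|\langle x,e_z\rangle|\le\|Qe_z\|$.
\end{proof}

Two inequalities follow. If $a=f|\Lambda$ with $f\in N^+$, then
$[(1+|f|^2/t^2)^{-1/2}]$ is a $t$-denominator of $a$, whence
\begin{equation}\label{Rnec}
 \log\frac1{R_a(z,t)}\le P\big[\log(1+|f|^2/t^2)\big](z).
\end{equation}
Next, let $F$ be outer and $O=[\min(1,|F|/t)]$. Then $|O|\le1$ and
$|tO/F|\le1$, so $Ou$ is a $1$-denominator of $a/F$ whenever $u$ is a
$t$-denominator of $a$. Therefore
\begin{equation}\label{Rdiv}
 \log\frac1{R_{a/F}(z,1)}\le\log\frac1{R_a(z,t)}
 +2P\big[\log_+(t/|F|)\big](z).
\end{equation}

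\begin{lemma}\label{lemwolff}
If $h\in\Hi$ and $|h|^2\le R_a(\cdot,1)$ on $\DD$, then $h^3a=q|\Lambda$ for
some $q\in\Hi$ whose norm is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Wolff's theorem \cite[Theorem VIII.2.3 and its proof]{Ga} says that if
$h,u_1,u_2$ are in the unit ball of $\Hi$ and $|h|\le|u_1|+|u_2|$, then
$h^3=q_1u_1+q_2u_2$ with $q_j\in\Hi$ bounded by an absolute constant. Apply it
to the $1$-denominators $u_1,u_2$ of Lemma \ref{lemR}. If $au_j=v_j$ on
$\Lambda$, with $\|v_j\|_\infty\le1$, take $q=q_1v_1+q_2v_2$.
\end{proof}

\section{Traces - a harmonic majorant condition}\label{S3}

In this section $\vp$ is a regular defining function with gauge $\gamma$, and
$\sigma_a:\DD\to[0,\infty]$ is given by \eqref{defsigma}.

\begin{theorem}\label{thmtrace}
Let $\Lambda$ be any subset of $\DD$ and $a:\Lambda\to\C$. Then
$a\in\mH_\Phi^*|\Lambda$ if and only if there is $u\in\mU$ such that
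\[
 \sigma_a(z)\le P[u](z),\qquad z\in\DD.
\]
\end{theorem}

\begin{remarks}
1) By factorization, $a\in\mH_\Phi^*|\Lambda$ if and only if $a/F$ satisfies
Pick's condition for some outer $F\in\mH_\Phi^*$. In that restatement the
unknown function, argument included, sits inside the matrices. In Theorem
\ref{thmtrace} the matrices involve the data only, and the admissible
majorants form a convex set. This convexity will be the key to Section
\ref{S6}.

2) The inequality cannot be restricted to $z\in\Lambda$. If $a$ is the
restriction of $1/(z-w)$, $w\in\DD$, to a small disk hyperbolically far from
$w$, then $\sigma_a$ is bounded on $\Lambda$, while $\sigma_a(w)=\infty$.
\end{remarks}

The proof requires majorants whose oscillation is controlled by the gauge.
Set $A=10e^6$.

\begin{lemma}\label{lemmaj}
For every $c>0$ there is $c_1$ such that each $u\in\mU(c)$ has a majorant
$U\in\mU(c_1)$, with $U>u$ a.e., having the following property. If $z\in\DD$,
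$K\ge A$, and
\[
 h=P[U](z),\qquad G=P[\gamma(U)](z),\qquad s=h+KG,
\]
then
\begin{align}
 P\big[|U-h|\big](z)&\le 2AG,\label{osc}\\
 P\big[(U-s)_+\big](z)&\le 3A^2\gamma(s)/K.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
Let $\vp_c=\vp(\cdot-c)$, and choose $s_1\ge s_0+c$ such that $\vp_c$ is
positive and strictly increasing on $[s_1,\infty)$. There we have
$\vp_c(r+\gamma(r))\ge2\vp_c(r)$, and so, by convexity,
$\vp_c(r+e^6\gamma(r))\ge e^6\vp_c(r)$. Hence the function
$\eta(y)=\vp_c^{-1}(e^{2y})$, defined for $y\ge y_1:=\frac12\log\vp_c(s_1)$,
satisfies $\eta(y+3)\le\eta(y)+e^6\gamma(\eta(y))$. Define
\begin{equation}\label{defV}
 V(z)=e^{y_1+3}+\int_\T\frac{\zeta+z}{\zeta-z}\sqrt{\vp_c(u(\zeta))}\,
 dm(\zeta),\qquad Y=\log|V|.
\end{equation}
The $H^2$ norm of $V$ is bounded in terms of $c$, and $\re V\ge e^{y_1+3}$.
On $\T$ put $U=\eta(Y)$ and $U_\pm=\eta(Y\pm3)$. Since
$\vp_c(U)=|V|^2>\vp_c(u)$, we have $U>u$ and $U\in\mU(c_1)$. Also
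\begin{equation}\label{gap}
 U_+-U_-\le2e^6\gamma(U)=A\gamma(U)/5.
\end{equation}

Now consider
\[
 \xi(w)=\min\big(\chi_{\{\re w>0\}},\ \re(w^2)-1\big),\qquad w\in\C.
\]
For $|\re w|<1$ this equals $\re(w^2)-1$, and in each of the half-planes
$\pm\re w>0$ it is a minimum of two harmonic functions. So $\xi$ is continuous
and superharmonic. In the strip $|\im w|\le\pi/2$ it satisfies
\[
 \chi_{\{\re w>0\}}-5\chi_{\{|\re w|<3\}}\le\xi(w)\le\chi_{\{\re w>0\}}.
\]
The function $\log V$ takes its values in this strip. For real $y$, the
functions $\xi(\pm(\log V-y))$ are therefore bounded and superharmonic in
$\DD$, and they dominate the Poisson integrals of their boundary values. It
follows that
\[
 \omega_z\big(\pm(Y-y)>0\big)\le5\,\omega_z\big(|Y-y|<3\big)
 \quad\text{whenever }\pm(Y(z)-y)\le0.
\]
With $\tau=\eta(Y(z))$ and $r=\eta(y)$, this reads
\begin{equation}\label{goodl}
\begin{aligned}
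 \omega_z(U>r)&\le5\,\omega_z(U_-<r<U_+),\qquad r\ge\tau,\\
 \omega_z(U<r)&\le5\,\omega_z(U_-<r<U_+),\qquad r\le\tau
\end{aligned}
\end{equation}
(the second line being trivial for $r<s_1$). Integrating in $r$ and using
\eqref{gap}, we get $P[|U-\tau|](z)\le AG$. Thus $|h-\tau|\le AG$, and
\eqref{osc} follows.

We also see that $s\ge\tau$. Integrating the first line of \eqref{goodl} over
$r\ge s$ gives
\[
 P[(U-s)_+](z)\le A\,P\big[\gamma(U)\chi_{\{U_+>s\}}\big](z).
\]
Where $U_+>s$, the concavity of $\gamma$ on $[h,U_+]$ yields
$\gamma(U)\le\gamma(U_+)\le\gamma(s)(U_+-h)/(KG)$. Since
$P[|U_+-h|](z)\le3AG$ by \eqref{osc} and \eqref{gap}, we obtain \eqref{tail}.
\end{proof}

Theorem \ref{thmtrace} is contained in parts (a) and (b) of the next
statement. The uniformity, and part (c), will be used in Section \ref{S6}.

\begin{proposition}\label{propquant}
For every $c>0$ there are $c'>0$ and a map $T:\mU(c)\to\mU(c')$ such that the
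following holds for all $\Lambda$, all $a$ and all $u\in\mU(c)$.
\begin{itemize}
\item[(a)] If $a=f|\Lambda$, where $f\in N^+$ and $|f|\le e^u$ on $\T$, then
$\sigma_a\le P[Tu]$.
\item[(b)] If $\sigma_a\le P[u]$, then $a=f|\Lambda$ for some $f\in N^+$ with
$|f|\le e^{Tu}$ on $\T$.
\item[(c)] For $u_1,\dots,u_l\in\mU(c)$, the function
$T(\sum\theta_iu_i)\in L^1$ depends continuously on the weights
$\theta_i\ge0$, $\sum\theta_i=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $Tu=U+K\gamma(U)$, where $U$ is the majorant just constructed and
$K\ge30A^2$ is a large constant depending only on $\gamma$. By Lemma
\ref{lemU}, $T$ maps $\mU(c)$ into some $\mU(c')$.

(a) Let $s=P[Tu](z)$. By \eqref{Rnec} and \eqref{tail}, and since
$\gamma\ge1$,
\[
 \log\frac1{R_a(z,e^s)}\le\log2+2P[(U-s)_+](z)
 \le\log2+\frac{\gamma(s)}5\le\gamma(s).
\]
Hence $\sigma_a(z)\le s$.

(b) Let $F=[e^U]$, fix $z$, and keep the notation of Lemma \ref{lemmaj}. We
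have $h>P[u](z)\ge\sigma_a(z)$. As $R_a(z,\cdot)$ and $\gamma$ are
nondecreasing, it follows that $R_a(z,e^h)\ge e^{-\gamma(h)}$. By
\eqref{subadd}, $\gamma(h)\le\gamma(U)+\gamma(1)(1+|U-h|)$ on $\T$. We
integrate this against $\omega_z$, and use \eqref{Rdiv} and \eqref{osc}, to get
\[
 \log\frac1{R_{a/F}(z,1)}\le\gamma(h)+2P[(h-U)_+](z)
 \le2K_1P[\gamma(U)](z),
\]
where $K_1$ depends only on $\gamma(1)$. In other words,
$R_{a/F}(\cdot,1)\ge|g|^{-2}$ with $g=[e^{K_1\gamma(U)}]$. By Lemma
\ref{lemwolff}, $a$ is interpolated by $f=qFg^3$, where $\|q\|_\infty\le C$
and $C\ge1$ is absolute. If $K\ge3K_1+\log C$, then $|f|\le e^{Tu}$ on $\T$.

(c) By dominated convergence, the function $V$ associated with
$\sum\theta_iu_i$ in \eqref{defV} depends continuously on the weights in
$H^2$. Hence so does $|V|^2$ in $L^1$. Now $U=\vp_c^{-1}(|V|^2)$, and the
concave functions $\vp_c^{-1}$ and $\gamma$ are Lipschitz on
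$[e^6\vp_c(s_1),\infty)$ and $[s_1,\infty)$, respectively.
\end{proof}

In an algebra a single value of $t$ suffices.

\begin{corollary}\label{coralg}
Let $\Lambda\subset\DD$ and $a:\Lambda\to\C$. Then $a\in N|\Lambda$ if and
only if $\log(1/R_a(\cdot,1))$ has a harmonic majorant in $\DD$. If
$\vp(2s)\lesssim\vp(s)$ for large $s$, then $a\in\mH_\Phi|\Lambda$ if and only
if it has a majorant $P[u]$ with $u\ge0$ and $\vp(u)\in L^1$. In particular,
$a\in N^+|\Lambda$ if and only if it has a majorant $P[u]$ with $u\in L^1$.
\end{corollary}

\begin{proof}
A function in $N$ can be written $v/u$ with $u$ zero free and
$|u|^2+|v|^2\le1$, and then $-2\log|u|$ is a majorant by Lemma \ref{lemR}. For
$\mH_\Phi$ use \eqref{Rnec}. Conversely, write the majorant as $-2\log|h|$,
where $h\in\Hi$ is zero free, and outer if the majorant is $P[u]$. By Lemma
\ref{lemwolff}, $a$ is interpolated by a function $q/h^3$ with $q\in\Hi$, and
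this function is in the required class.
\end{proof}

Under \eqref{condM}, no unknown function is left in the criterion.

\begin{corollary}\label{cormax}
If $\vp$ is regular and satisfies \eqref{condM}, then
$a\in\mH_\Phi^*|\Lambda$ if and only if $\sigma_a^*\in\mU$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thmtrace} and Lemma \ref{lemU}(b).
Conversely, apply Lemma \ref{lemmaj} to $u=\sigma_a^*$. We have
$U\ge\sigma_a(z)$ on $I_z$, and $\omega_z(I_z)\gtrsim1$. Hence \eqref{osc}
gives $\sigma_a\le P[U+K\gamma(U)]$ for a constant $K$, and we conclude by
Lemma \ref{lemU}(a) and Theorem \ref{thmtrace}.
\end{proof}

{\bf Example.} In the model case $\vp(s)=e^{s^\alpha}$, $0<\alpha<1$, we
obtain on every set $\Lambda$
\[
 a\in\mH_\Phi|\Lambda\iff\int_\T\exp\big((\sigma_a^*)^\alpha\big)\,dm<\infty,
\]
where $\sigma_a(z)$ is the infimum of those $s\ge0$ for which
$\alpha\log(1/R_a(z,e^s))\le(1+s)^{1-\alpha}$. The bound allowed on the right
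is nearly constant when $\alpha$ is close to $1$, as for Hardy spaces, and
nearly linear in $s$ when $\alpha$ is close to $0$, as for the algebras.

\section{Traces in the scale of Hardy spaces}\label{S4}

\subsection{Hankel operators}

Let $P_+$ be the Riesz projection and $P_-=I-P_+$. For $\psi\in L^\infty(\T)$,
the Hankel operator $H=H_\psi$ is defined on $H^2$ by $Hx=P_-(\psi x)$. Let
$E$ be the spectral resolution of $|H|=(H^*H)^{1/2}$, and let
$\nu=\|E(\cdot)1\|_2^2$, a probability measure on $[0,\infty)$. Nehari's
theorem says that the least $L^\infty$ norm of a symbol of $H$ is the top of
the spectrum of $|H|$. We show that $\nu$ governs the whole distribution
function of a good symbol. Write $\rho_n(x)=\min(x^n,x^{1/n})$ for $x\ge0$.

\begin{theorem}\label{thmnehari}
For every integer $n\ge1$ there is $C_n$ such that the following holds for all
$\psi\in L^\infty$.
\begin{itemize}
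\item[(a)] Every $f\in\psi+N^+$ satisfies
$\nu([t,\infty))\le C_n\int_\T\rho_n(|f|/t)\,dm$ for all $t>0$.
\item[(b)] Some $f\in\psi+\Hi$ satisfies
$m(|f|\ge t)\le C_n\int\rho_n(s/t)\,d\nu(s)$ for all $t>0$.
\end{itemize}
Consequently, let $\Phi\ge0$, $\Phi(0)=0$, and suppose that $\Phi(t)/t^p$ is
nondecreasing and $\Phi(t)/t^q$ is nonincreasing on $(0,\infty)$, where
$0<p\le q<\infty$. Then
\begin{equation}\label{nehari}
 \inf_{g}\int_\T\Phi(|\psi-g|)\,dm\asymp\langle\Phi(|H_\psi|)1,1\rangle,
\end{equation}
with constants depending only on $p$ and $q$. The infimum may be taken over
$\Hi$, over $N^+$, or over any set in between.
\end{theorem}

For (b) we need the fact that the resolvent of $H^*H$ produces bounded
functions.

\begin{lemma}\label{lemw}
For $t>0$ let $w_t=(I+t^{-2}H^*H)^{-1}1$. Then
$|w_t|^2+t^{-2}|Hw_t|^2=w_t(0)\le1$ a.e.\ on $\T$.
\end{lemma}

\begin{proof}
Let $w=w_t$ and $k\ge0$. Since $H(z^kw)=P_-(z^kHw)$,
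\[
 \int_\T z^k\big(|w|^2+t^{-2}|Hw|^2\big)\,dm
 =\langle z^kw,(I+t^{-2}H^*H)w\rangle=\langle z^kw,1\rangle.
\]
This vanishes for $k\ge1$. So the real function $|w|^2+t^{-2}|Hw|^2$ is equal
to the constant $\langle w,1\rangle\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnehari}]
In (a) and (b) the implied constants depend only on $n$.

(a) By homogeneity we may take $t=1$. Set $\beta=\int\rho_n(|f|)\,dm$,
$O=[\min(1,1/|f|)]$ and $\phi=fO$. Then $\|\phi\|_{2n}^{2n}\le\beta$, and
\[
 \|1-O\|_2^2\le2(1-O(0))\le2\int_\T\log_+|f|\,dm\le2n\beta.
\]
As $|1-O|\le2$, we get $\|1-O\|_r\lesssim\beta^{1/r}$ for $2\le r\le2n$.

The antilinear operator $\Gamma x=\overline{zHx}=P_+(\overline{z\psi x})$ on
$H^2$ satisfies $\langle\Gamma x,y\rangle=\langle\Gamma y,x\rangle$, and hence
$\Gamma^2=H^*H$. It therefore commutes with all bounded real Borel functions
of $H^*H$, in particular with $E_1=E([1,\infty))$. Thus
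\[
 \|E_1x\|_2\le\|\Gamma E_1x\|_2=\|E_1\Gamma x\|_2,\qquad x\in H^2.
\]
Define $g_0=1$ and $g_{j+1}=\Gamma(Og_j)$. The last inequality, with $x=Og_j$,
gives $\|E_1g_j\|_2\le\|(1-O)g_j\|_2+\|E_1g_{j+1}\|_2$, so that
\begin{equation}\label{iter}
 \nu([1,\infty))^{1/2}\le\sum_{j=0}^{n-1}\|(1-O)g_j\|_2+\|g_n\|_2.
\end{equation}
Since $\phi-\psi O\in N^+\cap L^\infty=\Hi$, we have
$g_{j+1}=P_+(\overline{z\phi g_j})$. H\"older's inequality and the theorem of
M.~Riesz give, by induction, $\|g_j\|_{2n/j}\lesssim\beta^{j/(2n)}$ for
$0\le j\le n$. Using H\"older's inequality once more, with $r=2n/(n-j)$, we
see that every term on the right of \eqref{iter} is $\lesssim\beta^{1/2}$.

(b) We write $\equiv$ for congruence modulo $\Hi$ in $L^\infty$. Fix an
integer $k_0$ with $2^{k_0}\ge\|\psi\|_\infty$. For integers $k<k_0$ put
\[
 W_k=\sum_{l=1}^n(-1)^{l-1}\binom nl w_{2^k/\sqrt l},\qquad
 h_k=1-W_k,\qquad v_k=HW_k,
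\]
and put $h_{k_0}=0$, $v_{k_0}=\psi$. By Lemma \ref{lemw}, for $k\le k_0$,
\[
 \|h_k\|_\infty\lesssim1,\qquad\|v_k\|_\infty\lesssim2^k,\qquad
 \psi(1-h_k)\equiv v_k.
\]
The identity
\[
 \sum_{l=0}^n(-1)^l\binom nl\frac1{1+lx}=\prod_{l=1}^n\frac{lx}{1+lx}
\]
and the spectral theorem show that
\begin{equation}\label{hk}
 \|h_k\|_2^2\lesssim\int\min(1,2^{-k}s)^{4n}\,d\nu(s).
\end{equation}
Now define, by a series which converges in $L^\infty$,
\[
 f=\sum_{k\le k_0}(v_k-v_{k-1})\sum_{l=0}^{4n}h_{k-1}^{\,l}h_k^{4n-l}.
\]
Since $v_k-v_{k-1}\equiv\psi(h_{k-1}-h_k)$, the $k$-th term is congruent to
$\psi(h_{k-1}^{4n+1}-h_k^{4n+1})$. The sum over $j<k\le k_0$ is thus congruent
to
\[
 \psi h_j^{4n+1}\equiv\psi-v_j(1+h_j+\dots+h_j^{4n}).
\]
The right hand side tends uniformly to $\psi$ as $j\to-\infty$, so
$f\equiv\psi$.

We have $|f|\lesssim\sum_{k\le k_0}2^k|h_k|^{4n}$. Hence there is $C=C(n)$
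such that, for every integer $j$, $|f|<C2^j$ almost everywhere on the set
where $|h_k|^{4n}\le4^{j-k}$ for all $k$ with $j\le k\le k_0$. By Chebyshev's
inequality and \eqref{hk},
\[
 m(|f|\ge C2^j)\lesssim
 \int\sum_{k\ge j}2^{(k-j)/n}\min(1,2^{-k}s)^{4n}\,d\nu(s)
 \lesssim\int\rho_n(2^{-j}s)\,d\nu(s).
\]
Choosing $j$ with $C2^j\le t<C2^{j+1}$, we obtain (b).

Finally, fix $n>\max(q,1/p)$. The assumptions on $\Phi$ give
\[
 \Phi(s)\asymp\int_0^s\Phi(t)\frac{dt}t
 \asymp\int_0^\infty\rho_n(s/t)\Phi(t)\frac{dt}t .
\]
So \eqref{nehari} follows on integrating (a) and (b) against $\Phi(t)\,dt/t$.
\end{proof}

\subsection{Pick's theorem in $H^p$}

Recall that, for finite $\Lambda$, the numbers $s_j(a)^2$ are the zeros of
\eqref{pickdet}, and that $(b_0a)(\lambda)=\lambda a(\lambda)$. Set
\[
 \mathcal N_p(a)=\sum_js_j(a)^p-\sum_js_j(b_0a)^p.
\]

\begin{theorem}\label{thmpick}
Let $0<p<\infty$. If $\Lambda$ is finite, then
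\[
 \inf\{\|f\|_p^p:f\in H^p,\ f|\Lambda=a\}\asymp\mathcal N_p(a),
\]
with constants depending only on $p$. For arbitrary $\Lambda\subset\DD$ the
same holds with the supremum of $\mathcal N_p(a|\Lambda')$ over finite
$\Lambda'\subset\Lambda$ on the right. In particular, $a\in H^p|\Lambda$ if
and only if this supremum is finite.
\end{theorem}

\begin{proof}
Closed balls of $H^p$ are compact for locally uniform convergence, so we may
assume that $\Lambda$ is finite. Let $B=B_\Lambda$, let $f_0$ be a polynomial
interpolating $a$, and let $\psi=\overline Bf_0$. The interpolating functions
in $H^p$ form the set $B(\psi+H^p)$. By \eqref{nehari}, the infimum is
comparable to $M:=\langle|H|^p1,1\rangle$.

The operator $BH$ vanishes on $BH^2$. On the orthogonal complement, which is
spanned by the kernels $k_\lambda$, $\lambda\in\Lambda$, it acts as the
operator $A_a$ defined by $A_a^*k_\lambda=\overline{a(\lambda)}k_\lambda$. The
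matrix in \eqref{pickdet} has entries
$\langle(x-A_aA_a^*)k_\mu,k_\lambda\rangle$, so the $s_j(a)$ are the singular
values of $A_a$. Replacing $a$ by $b_0a$ replaces $H$ by $HS$, where $S$ is
the shift. Hence $\mathcal N_p(a)=\tr|H|^p-\tr|HS|^p$. It suffices to show
that this number lies between $M$ and $pM/2$.

Let $p\ge2$, so that $F(x)=x^{p/2}$ is convex. Take an orthonormal basis
$(e_j)$ of $H^2$ consisting of eigenvectors of $S^*H^*HS$. The vectors $1$ and
$Se_j$ form an orthonormal basis too, and Jensen's inequality gives
\[
 \tr|H|^p=M+\sum_j\langle F(H^*H)Se_j,Se_j\rangle
 \ge M+\sum_jF(\|HSe_j\|_2^2)=M+\tr|HS|^p.
\]
Next take an orthonormal basis $(e_j')$ of the range of $H$ with
$HH^*e_j'=x_je_j'$, $x_j>0$. Since
$HSS^*H^*=HH^*-\langle\cdot,H1\rangle H1$, we get in the same way
\begin{align*}
 \tr|HS|^p&\ge\sum_jF\big(x_j-|\langle H1,e_j'\rangle|^2\big)\\
 &\ge\sum_jF(x_j)-\sum_jF'(x_j)|\langle H1,e_j'\rangle|^2
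 =\tr|H|^p-\frac p2M.
\end{align*}
For $p<2$ the function $F$ is concave, and all these inequalities are
reversed.
\end{proof}

\section{Two consequences}\label{S5}

\subsection{Cauchy transforms}

It is an old problem to recognize the Cauchy transforms of measures on $\T$
among the holomorphic functions on $\DD$; see \cite{CMR} for an account. The
case $\Phi(t)=t$ of \eqref{nehari} gives a criterion in terms of the Taylor
coefficients.

\begin{corollary}\label{corcauchy}
Let $(c_n)_{n\ge0}$ be bounded, and let $\Gamma_r=(r^{j+k}c_{j+k})_{j,k\ge0}$
for $0<r<1$. There is a complex measure $\mu$ on $\T$ such that
\[
 \sum_{n\ge0}c_nz^n=\int_\T\frac{d\mu(\zeta)}{1-\zeta z},\qquad z\in\DD,
\]
if and only if the upper left entry of $(\Gamma_r^*\Gamma_r)^{1/2}$ is bounded
in $r$. Its supremum is comparable to the least possible $\|\mu\|$, with
absolute constants.
\end{corollary}

\begin{proof}
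The matrix $\Gamma_r$ is that of the Hankel operator with symbol
$\psi_r=\sum r^nc_n\overline z^{\,n+1}$. By \eqref{nehari}, the entry in
question is comparable to the least $L^1$ norm in $z(\psi_r+H^1)$. This set
consists of the functions $g\in L^1$ with $\int\zeta^ng\,dm=r^nc_n$ for
$n\ge0$. If $\mu$ exists, its Poisson integral on the circle of radius $r$ is
such a function, of norm at most $\|\mu\|$. Conversely, given a bounded family
of such functions $g_r$, take for $\mu$ a weak$^*$ cluster point of $g_r\,dm$
as $r\to1$.
\end{proof}

\subsection{The cubic Szeg\H{o} equation}

G\'erard and Grellier \cite{GG} showed that the equation
$i\partial_tu=P_+(|u|^2u)$ has global smooth solutions for data in
$C^\infty(\T)\cap H^2$. They also showed that these solutions conserve the
numbers $\langle\Gamma^{2n}1,1\rangle$, $n\ge1$, where
$\Gamma x=P_+(u\overline x)$. G\'erard and Pushnitski \cite{GP} proved that
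for each time the flow map extends continuously to $H^2$, and that it
preserves the $L^2$ and $L^4$ norms.

\begin{corollary}\label{corszego}
Let $1<p<\infty$. For initial data $u(0)\in H^p\cap H^2$, this flow satisfies
$\sup_t\|u(t)\|_p\le C_p\|u(0)\|_p$.
\end{corollary}

\begin{proof}
For a smooth solution let $\psi=\overline{zu}$. Then
$\Gamma^2=H_\psi^*H_\psi$, so the even moments of $\nu$ are conserved. Since
$\nu$ has compact support in $[0,\infty)$, it is itself conserved. As
$\psi=P_-\psi$, the theorem of M.~Riesz and \eqref{nehari} give
$\|u(t)\|_p^p\asymp\int s^p\,d\nu$. For general data, approximate $u(0)$ by
its dilations and use Fatou's lemma.
\end{proof}

\section{Interpolation of bounded sequences}\label{S6}

We now turn to Question \ref{q2}. A sequence on which all bounded data can be
interpolated in $N^+$ satisfies the Blaschke condition. So let
$\Lambda=\{\lambda_n\}_{n\ge1}$ be a Blaschke sequence of distinct points, let
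$B=B_\Lambda$, and let $\alpha_n\ge0$ be weights. We put
\[
 \delta_n=|B_{\Lambda\setminus\{\lambda_n\}}(\lambda_n)|,\qquad
 \beta_n=\frac{\alpha_n}{|B'(\lambda_n)|}
 =\frac{\alpha_n(1-|\lambda_n|^2)}{\delta_n},\qquad
 \Sigma=\sum_n\frac{\alpha_n}{\delta_n}\chi_{I_{\lambda_n}}.
\]
A positive measure $\mu$ on $\DD$ is a \emph{Carleson measure} if
$\int|J|\,d\mu\lesssim\|J\|_1$ for $J\in H^1$. Equivalently,
$\int g\,d\mu\lesssim\int g^*\,dm$ for all Borel functions $g\ge0$ on $\DD$;
see \cite[Chapters I and II]{Ga}.

\begin{theorem}\label{thmsolid}
Let $\vp$ be regular and strongly convex. The following are equivalent.
\begin{itemize}
\item[(i)] Every $a$ with $|a(\lambda_n)|\le\alpha_n$ for all $n$ belongs to
$\mH_\Phi^*|\Lambda$.
\item[(ii)] There is $W\in\mU$ such that the masses
$\beta_ne^{-P[W](\lambda_n)}$ at the points $\lambda_n$ form a Carleson
measure.
\end{itemize}
If moreover $\Phi$ satisfies the $\Delta_2$-condition and \eqref{condM} holds,
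they are equivalent to
\begin{itemize}
\item[(iii)] $\int_\T\Phi(\Sigma)\,dm<\infty$.
\end{itemize}
\end{theorem}

The difficulty in (i)$\Rightarrow$(ii) is that the functions interpolating
different data cannot be averaged, since the space need not be locally convex.
We average the harmonic majorants of Section \ref{S3} instead.

\begin{proof}
(ii)$\Rightarrow$(i). This is the usual duality argument. Let $F=[e^W]$. The
functional
\[
 J\longmapsto\sum_n\frac{a(\lambda_n)J(\lambda_n)}{F(\lambda_n)B'(\lambda_n)}
\]
is bounded on $H^1$, so it equals $\int zJ\phi\,dm$ for some
$\phi\in L^\infty$. It vanishes on $BH^1$, hence $q=B\phi\in\Hi$. Testing it
on $J=B/(z-\lambda_n)$ gives $q(\lambda_n)F(\lambda_n)=a(\lambda_n)$, and
$qF\in\mH_\Phi^*$.

\smallskip
(i)$\Rightarrow$(ii). We begin with a uniform bound. Since $\vp$ is strongly
convex, $\mU(c)$ is uniformly integrable. Being convex and closed, it is
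weakly compact in $L^1$. Let $\mathcal A_c$ be the set of $\eps\in l^\infty$
such that $(\eps_n\alpha_n)_n$ is interpolated by some $f\in N^+$ with
$\log_+|f|\in\mU(c)$. This set is closed. Indeed, from a sequence of such
functions $f_j$ we can extract a subsequence for which
$\log_+|f_j|\to u\in\mU(c)$ weakly and $f_j\to f$ locally uniformly. Then
$\log|f|\le P[u]$, so $f\in N^+$ and $\log_+|f|\le u$ on $\T$. By Baire's
theorem, some $\mathcal A_c$ contains a ball. Taking differences and
rescaling, we find a larger $c$ such that every $a$ as in (i) is interpolated
by some $f\in N^+$ with $1+\log_+|f|\in\mU(c)$.

Fix $L\ge1$. For $\eps$ in the closed polydisk $\overline\DD^L$ put
\[
 \psi_\eps=\sum_{n\le L}\frac{\eps_n\beta_n}{z-\lambda_n},\qquad
 a_\eps=(B\psi_\eps)|\Lambda.
\]
Then $|a_\eps(\lambda_n)|\le\alpha_n$. Let $f$ interpolate $a_\eps$, with
$u=1+\log_+|f|\in\mU(c)$. For $\eps'$ near $\eps$, the function
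$f+B(\psi_{\eps'}-\psi_\eps)$ interpolates $a_{\eps'}$ and is bounded by $e^u$
on $\T$. By Proposition \ref{propquant}(a), $\sigma_{a_{\eps'}}\le P[Tu]$ for
these $\eps'$. By compactness, there are $v_1,\dots,v_l\in\mU(c')$ and a
continuous partition of unity $\theta_1,\dots,\theta_l$ on $\overline\DD^L$
such that $\sigma_{a_\eps}\le P[v_i]$ whenever $\theta_i(\eps)>0$. Hence
\[
 \sigma_{a_\eps}\le P\Big[\sum_i\theta_i(\eps)v_i\Big],\qquad
 \eps\in\overline\DD^L.
\]
Apply parts (b) and (c) of Proposition \ref{propquant} with $c'$ in place of
$c$. We obtain $c''$, independent of $L$, and functions $W_\eps\in\mU(c'')$
depending continuously on $\eps$ in $L^1$, such that
\[
 a_\eps=(q_\eps F_\eps)|\Lambda,\qquad F_\eps=[e^{W_\eps}],\qquad
 q_\eps\in\Hi,\quad\|q_\eps\|_\infty\le1.
\]
The function $q_\eps/B$ differs from
$\sum_{n\le L}\eps_n\beta_nF_\eps(\lambda_n)^{-1}(z-\lambda_n)^{-1}$ by an
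element of $\Hi$. So Cauchy's formula gives, for $J\in H^1$,
\[
 \Big|\sum_{n\le L}\eps_n\beta_n\frac{J(\lambda_n)}{F_\eps(\lambda_n)}\Big|
 =\Big|\int_\T zJq_\eps\overline B\,dm\Big|\le\|J\|_1.
\]
If $J$ is outer, the map
\[
 \eps\longmapsto
 \left(\frac{|(J/F_\eps)(\lambda_n)|}{(J/F_\eps)(\lambda_n)}\right)_{n\le L}
\]
is a continuous self-map of $\overline\DD^L$. It has a fixed point by
Brouwer's theorem. Thus for each outer $J$, and hence for each $J\in H^1$,
there is $W\in\mU(c'')$ with
\begin{equation}\label{fixed}
 \sum_{n\le L}\beta_ne^{-P[W](\lambda_n)}|J(\lambda_n)|\le\|J\|_1.
\end{equation}

It remains to make $W$ independent of $J$ and $L$. Let $\mathcal X$ be the set
of $x\in\R^L$ such that $x_n\ge\beta_ne^{-P[W](\lambda_n)}$, $n\le L$, for
some $W\in\mU(c'')$. It is convex. Let $\mathcal Y$ be the set of $y\in\R^L$
such that $0\le y_n\le|J(\lambda_n)|$, $n\le L$, for some $J$ with
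$\|J\|_1\le1$. It is compact by normal families. It is also convex, because
$\theta|J_1|+(1-\theta)|J_2|$ is dominated in $\DD$ by the modulus of the
outer function with these boundary values. By \eqref{fixed},
$\sup_{y\in\mathcal Y}\inf_{x\in\mathcal X}\sum x_ny_n\le1$. The minimax
theorem now provides $W_L\in\mU(c'')$ such that
\[
 \sum_{n\le L}\beta_ne^{-P[W_L](\lambda_n)}|J(\lambda_n)|\le2\|J\|_1
 \qquad\text{for all }J\in H^1.
\]
The weak limit in $L^1$ of a subsequence of $(W_L)_L$ satisfies (ii).

\smallskip
(iii)$\Rightarrow$(ii). Apply Lemma \ref{lemmaj} to $u=\log_+\Sigma$, and let
$W=U+K\gamma(U)\in\mU$. By \eqref{osc} and Chebyshev's inequality,
$\omega_z(U>P[W](z))\le2A/K$. If $K$ is large enough, it follows that for
every $z$ we have $\Sigma\le e^{P[W](z)}$ on at least half of $I_z$. Summing
over those $n$ for which $\alpha_n>0$, we get
\[
 \sum_n\beta_ne^{-P[W](\lambda_n)}|J(\lambda_n)|
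 \lesssim\sum_n\frac{\alpha_n}{\delta_n}\int_{I_{\lambda_n}}
 \frac{J^*}{\Sigma}\,dm\le\int_\T J^*\,dm\lesssim\|J\|_1.
\]

(ii)$\Rightarrow$(iii). Let $\mu$ be the measure in (ii) and $F=[e^W]$. By
Lemma \ref{lemU}(b) and the $\Delta_2$-condition, $\Phi(F^*)\in L^1$. For
$t>0$, let $\Sigma_t$ be the part of the sum $\Sigma$ over those $n$ with
$|F(\lambda_n)|\le t$. Then $\Sigma=\Sigma_t$ where $F^*\le t$. For bounded
$g\ge0$ on $\T$,
\[
 \int_\T\Sigma_t\,g\,dm\lesssim\int_\DD\min(|F|,t)P[g]\,d\mu
 \lesssim\int_\T\min(F^*,t)P[g]^*\,dm.
\]
By duality and the maximal theorem,
$\|\Sigma_t\|_r\lesssim\|\min(F^*,t)\|_r$ for each $r\in(1,\infty)$. Hence
\[
 m(\Sigma>t)\le m(F^*>t)+t^{-r}\|\Sigma_t\|_r^r
 \lesssim\int_\T\min(1,F^*/t)^r\,dm.
\]
If $r$ is large, the $\Delta_2$-condition gives, for $x\ge1$,
\[
 \int_1^\infty\min(1,x/t)^r\,d\Phi(t)
 \le\Phi(x)+\sum_{j\ge0}2^{-rj}\Phi(2^{j+1}x)\lesssim1+\Phi(x).
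\]
Integrating the estimate for $m(\Sigma>t)$ against $d\Phi(t)$, we obtain
(iii).
\end{proof}

Taking $\alpha_n=1$, we can now describe all sequences with the property
considered by Duren and Shapiro, both in Hardy spaces and in the model spaces
of \cite{H10}.

\begin{corollary}
Let $\Lambda$ be a Blaschke sequence of distinct points and
$\Sigma=\sum_n\delta_n^{-1}\chi_{I_{\lambda_n}}$. For $0<p<\infty$, we have
$l^\infty\subset H^p|\Lambda$ if and only if $\Sigma\in L^p$. If
$\vp(s)=e^{s^\alpha}$ for large $s$, where $0<\alpha<1$, we have
$l^\infty\subset\mH_\Phi|\Lambda$ if and only if
$\exp((\log_+\Sigma)^\alpha)\in L^1$.
\end{corollary}

\end{document}
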